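# Vortices on a sphere in the lowest Landau level: the thermodynamic limit and the exact order of the ground state correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg-Landau model of a thin superconducting film with $N$ vortices in the lowest Landau level. At every temperature we prove that the free energies per vortex on the sphere and on the torus have the same limit, with an error $O(N^{-2/5}\ln N)$. A first order transition therefore occurs in both geometries or in neither. Using the recently constructed Fourier certificate for the triangular lattice, we also prove that the least Abrikosov ratio on the sphere exceeds the planar value by an amount of exact order $N^{-1/2}$. This order is attained by a branched network of grain boundaries, and the matching lower bound holds for every state. A ground state has of order $N^{1/2}$ defective cells, and they meet every cap whose angular radius exceeds a constant times $N^{-1/12}$.

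## I. Introduction

The freezing of vortices in a thin film has long been studied in the lowest Landau level (LLL) approximation, and the answers have depended on the boundary conditions. Simulations on a torus showed a weak first order transition [1], while simulations on a sphere surrounding a monopole showed none [2,3]. Later work has argued for continuous melting [4], and for the view that the first order signal is a finite size effect [5]. To compare these calculations one must know whether the geometries share a thermodynamic limit, and how quickly it is reached.

Dodgson and Moore [3] gave two arguments that the limits agree. At high temperature they checked some classes of Feynman diagrams. At zero temperature they argued from linear elasticity that rows of dislocations along the edges of an icosahedron screen the twelve disclinations, leaving an excess energy per vortex of order $N^{-1/2}$. Such rows, now called scars, have since been studied in continuum elasticity [6] and seen in colloidal crystals [7]. For vortices on the sphere, the later evidence known to us is numerical [8]. The order $N^{-1/2}$ is not obvious even heuristically, since about $N^{1/2}$ dislocations are needed and an isolated dislocation has a logarithmically large energy.

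The planar ground state problem was settled only recently. OpenAI constructed a sharp Fourier certificate for the triangular lattice [9]. From it Di Fratta and Slastikov [10] and Cheng [11] deduced that the Abrikosov ratio on a torus is at least the triangular value $\beta_\triangle=1.1595\ldots$. Cheng also classified the periodic minimizers, proved stability on a fixed torus, and found the order of the boundary correction on a disk. Single crystals in a harmonic trap are treated in Ref. [12]. These results concern flat geometries, where curvature forces no defects.

In this paper we obtain three results. First, at every reduced temperature $\alpha_T$ there is a number $f(\alpha_T)$ such that the free energy obeys

$$|F-Nf(\alpha_T)|\le C N^{3/5}\ln N \tag{1.1}$$

on the sphere and on flat tori of bounded shape. Second, the least Abrikosov ratio $\beta_N$ on the sphere satisfies

$$cN^{-1/2}\le\beta_N-\beta_\triangle\le CN^{-1/2} \tag{1.2}$$

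for all large $N$, with $c>0$. No elastic approximation is made. Third, every ground state has of order $N^{1/2}$ defective cells, and no defect-free cap of radius greater than $CR^{5/6}$, where $R$ is the radius of the sphere. Thus the exponent proposed in Ref. [3] is correct, although defects confined to the edges of an icosahedron cannot achieve it.

Section II defines the model. Equation (1.1) is proved in Section III, without use of the certificate. Section IV treats the ground states, and Section V discusses the consequences for simulations. Technical steps are given in three appendices.

## II. Description of the model

We set the magnetic length to one, so that a flux quantum occupies area $2\pi$ and $R^2=N/2$. The letters $c,C$ denote positive constants independent of $N$ and of the state, and $N$ is always large.

In the radial gauge about the north pole, an LLL state on the sphere is

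$$\psi=\sum_{n=0}^Nc_ne_n,\qquad e_n=\binom Nn^{1/2}e^{in\phi}\sin^n\frac\theta2\,\cos^{N-n}\frac\theta2 . \tag{2.1}$$

The projections onto the LLL on the sphere and on the plane have kernels

$$K_N=\frac{N+1}{2\pi N}\Big[\cos\frac\theta2\cos\frac{\theta'}2+e^{i(\phi-\phi')}\sin\frac\theta2\sin\frac{\theta'}2\Big]^N,\qquad K=\frac1{2\pi}e^{z\bar z'/2-|z|^2/4-|z'|^2/4}. \tag{2.2}$$

Both are bounded by $Ce^{-\mathrm{dist}^2/4}$. In normal coordinates at the pole, for $|z|\le1$,

$$K_N\,dA'=\big[K+O(N^{-1}e^{-|z'|^2/8})\big]\,d^2z' . \tag{2.3}$$

This follows by Taylor expansion for $|z'|\le N^{1/8}$, and from the Gaussian bound beyond. On a torus the kernel is a sum over images of $K$, with phase factors.

In either geometry the free energy, in units of $k_BT$, is

$$F=-\ln\int\exp\Big[-\int\big(\alpha_T|\psi|^2+\tfrac12|\psi|^4\big)\frac{dA}{2\pi}\Big]\prod_m\frac{d^2v_m}{\pi}, \tag{2.4}$$

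where the $v_m$ are coefficients in a basis orthonormal for $dA/2\pi$. Writing $\langle\cdot\rangle$ for the spatial mean, the Abrikosov ratio is $\beta=\langle|\psi|^4\rangle/\langle|\psi|^2\rangle^2$. For $\alpha_T<0$ the ground state energy is $-N\alpha_T^2/2\beta_N$.

We will use a hierarchy of *cells*. Divide each face of an inscribed cube into $4^k$ squares and project them radially. The resulting cells of level $k$ are geodesic quadrilaterals of bounded shape and of size $\ell=hR$, where $h=2^{-k}$. Each has a Lambert azimuthal chart about its center, which preserves area exactly. Within distance $C\ell$ of the cell, in normal coordinates about any point there, the differential of the chart is within $Ch^2$ of a fixed rotation. Its second derivatives are $O(h/R)$.

## III. Free energy on the sphere at any temperature

In this section constants may depend on $\alpha_T$. Let $\gamma$ be the standard Gaussian law of the $v_m$, and put $V=(\alpha_T-1)|\psi|^2+\frac12|\psi|^4$. The Gibbs variational principle reads

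$$F=\min_\mu\Big[S(\mu|\gamma)+\mathbb E_\mu\int V\frac{dA}{2\pi}\Big], \tag{3.1}$$

with $S$ the relative entropy. Rescaling $\psi$ in (2.4) shows that in equilibrium

$$\mathbb E\int(\alpha_T|\psi|^2+|\psi|^4)\frac{dA}{2\pi}=\dim(\mathrm{LLL}). \tag{3.2}$$

Hence $\mathbb E\langle|\psi|^4\rangle\le C$. We will cut up the equilibrium state of one surface and use it as a trial state on the other.

Take the cells with $h\asymp N^{-1/10}$. Fill the Lambert image of each with maximal dyadic squares, of sides $2^{-j}(2\pi N)^{1/2}\ge1$. Each cell contains at most $C\ell/t$ squares of side $t$, and an area $O(\ell)$ is left over. Placed in decreasing order of size, all these squares fit without overlap into the square torus of area $2\pi N$. Match the leftover sets in any way that preserves area.

This gives an area-preserving bijection $\Phi:X\to X'$, where $X$ is either of the two surfaces and $X'$ is the other. Let $r(x)$ be the distance from $x$ to the edge of its square, with $r=0$ on the leftover set. Then

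$$\int e^{-cr^2}dA\le C(R/h)\ln N. \tag{3.3}$$

Since $\Phi$ preserves flux, it lifts on each square to a map that preserves parallel transport. With any lift on the leftover set, we obtain a unitary map $U$ between the full $L^2$ spaces.

Let $\psi$ be in equilibrium on $X$. Add independent white noise in the orthogonal complement of the LLL, normalized as in $\gamma$, and call the sum $\Xi$. Define $\psi'$ as the LLL projection of $U\Xi$. If $\psi$ had law $\gamma$, then $\Xi$ would be white noise and $\psi'$ would have the Gaussian law $\gamma'$ of $X'$. Relative entropy cannot increase when the same random map is applied to both laws. The entropy term for $\psi'$ is therefore at most that for $\psi$.

It remains to compare the energies. When $X$ is the torus we also average over translations of the pattern of cuts. In both cases, then, $\mathbb E|\psi|^4\le C$ at every point of the pattern. The field seen from any such point, in the radial gauge, also has a law invariant under a quarter turn. On the sphere this is rotational invariance. On the square torus it holds because the translation makes the two boundary phases uniformly distributed.

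In suitably oriented normal coordinates about $x$ and $\Phi(x)$, for $|y|<r(x)$,

$$\Phi(y)=y+\epsilon y+O\big(h^4|y|+(h/R)|y|^2\big).$$

Here $\epsilon=O(h^2)$ is symmetric, and it can be taken traceless because area is preserved. In the radial gauges, the phase of $U$ is the area between a ray and the image of a ray, which is $O(h|y|^3/R)$. Both $h/R$ and $1/N$ are $O(h^4)$. Subtracting the two projection kernels therefore gives

$$\psi'(\Phi x)-\psi(x)=\delta_1+\delta_2,\qquad \delta_1=-\frac1{4\pi}\int_{|y|<r}(y\cdot\epsilon y)\,e^{-|y|^2/4}\,\Xi\,dA . \tag{3.4}$$

The remainder $\delta_2$ is the integral of $\Xi$ against a kernel dominated by a function whose $L^1$ and $L^2$ norms are $O(h^4+e^{-cr^2})$. This function can be taken fixed relative to the pattern.

The $L^1$ norm controls the contribution of $\psi$, by Minkowski's inequality, and the $L^2$ norm controls that of the noise. Thus

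$$(\mathbb E|\delta_1|^4)^{1/4}\le Ch^2,\qquad(\mathbb E|\delta_2|^4)^{1/4}\le C(h^4+e^{-cr^2}).$$

A quarter turn fixes $\psi(x)$ and reverses $\delta_1$. The term of $V$ linear in $\delta_1$ consequently has mean zero, and Hölder's inequality gives

$$|\mathbb EV(\psi'(\Phi x))-\mathbb EV(\psi(x))|\le C(h^4+e^{-cr^2}).$$

Using (3.1) in both directions, we find

$$|F_{\rm sphere}-F_{\rm torus}|\le C\big[Nh^4+(R/h)\ln N\big]\le CN^{3/5}\ln N. \tag{3.5}$$

The same argument compares disjoint unions of flat tori. The squares are then moved rigidly, and only the cuts contribute. For $N'\ge N$, compare $N'$ square tori of flux $N$ with $N$ square tori of flux $N'$. This yields

$$|F_N/N-F_{N'}/N'|\le CN^{-1/2}\ln N,$$

so $F_N/N$ converges to a limit $f$ at this rate. Any other torus of bounded shape is compared with the square one in the same way. Together with (3.5), this proves (1.1).

## IV. Ground states on a sphere

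### A. Local crystalline order

Identify the plane with $\mathbb C$ and write $x\wedge y=\mathrm{Im}(\bar xy)$. For a planar LLL function we define

$$u(z)=\sum_{n\ge0}c_n\frac{z^ne^{-|z|^2/4}}{\sqrt{2^nn!}},\qquad \|u\|_p^2=\sum_n\frac{|c_n|^2}{(1+n)^p}\asymp\int\frac{|u|^2\,d^2z}{(1+|z|^2)^p}.$$

We call $u$ tempered if one of these norms is finite. The magnetic translations are $T_yu(x)=e^{-iy\wedge x/2}u(x+y)$.

Let $\mathcal O=\mathbb Z[e^{i\pi/3}]$ and $\Lambda=l_0\mathcal O$, where $l_0^2=4\pi/\sqrt3$. The Abrikosov state $\Theta$ has simple zeros on $\Lambda$, mean density one, and $T_\lambda\Theta=\pm\Theta$ for $\lambda\in\Lambda$. The states $e^{i\vartheta}(T_\xi\Theta)(Qx)$, with $Q$ a rotation, form a compact four-dimensional manifold $\mathcal M$. Let $d(u)$ be the distance from $u$ to $\mathcal M$ in $\|\cdot\|_{20}$. Let $d_0(u)\le Cd(u)$ be its distance in $L^2$ of the unit disk.

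For a state $\psi$ on the sphere and $g\in SU(2)$, let $u_g$ be the planar function with the same coefficients $c_n$ as $g^{-1}\psi$. It describes $\psi$ as seen from the point $x$ to which $g$ carries the pole. Quantities invariant under planar rotations and phases, such as $d(u_g)$, depend only on $x$. We write them as $d(x)$, and so on, and also use $\langle\cdot\rangle$ for the Haar mean over $g$.

Parallel transport from $x$ to $\exp_xy$ is a right multiplication of $g$. It acts on $u_g$ by an operator $T^N_y$, and $(T_y^Nu_g)(0)=\psi(\exp_xy)$ in the radial gauge. Appendix A shows that

$$\|(T_y-T_y^N)u\|_6\le\frac CN(1+|y|)^{10}\|u\|_3,\qquad\langle\|u_g\|_3^4\rangle\le C\langle|\psi|^4\rangle . \tag{4.1}$$

Unless stated otherwise we normalize $\langle|\psi|^2\rangle=1$. We measure the total distortion by

$$D=\int d(x)^2\,dA .$$

Tile the sphere with cells of size $\asymp1$, and fix a sufficiently small $\eta>0$. A cell is *defective* if $d\ge\eta$ somewhere on it, and $n_\eta$ is the number of such cells. Near any other cell the argument principle places the zeros of $\psi$ close to a triangular lattice, so the vortices in that cell have six neighbors.

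### B. A sum rule for the Abrikosov ratio

Put $s(y)=|y|^2/l_0^2$ and $\hat G(y)=(2\pi)^{-1}\int G(y')e^{iy\wedge y'}d^2y'$. We use the following planar result. There is a real radial Schwartz function $G$ such that $W=e^{-|y|^2/2}-G+\hat G$ satisfies

$$W\ge0,\qquad W=0\ \text{ on }\Lambda\setminus\{0\}, \tag{4.2}$$

$$W\ge c\,e^{-17\pi s/50}\,\mathrm{dist}(s,\{1,2,3,\dots\})^2 . \tag{4.3}$$

Equation (4.2) follows from Theorem 1.2 of Ref. [9]. Equation (4.3) follows from Proposition 4.3 of Ref. [11], which deduces it from estimates of Ref. [9], listed there as Hypothesis 4.2. We take these computer-assisted results from those sources. Poisson summation gives $W(0)=\beta_\triangle$, and (4.3) implies

$$W\ge c_1v^2,\qquad v=e^{-s}\,\frac{\sin\pi s}{\pi s},\qquad c_1>0. \tag{4.4}$$

For a Schwartz LLL function define the overlap

$$A(y)=\int\bar u\,T_yu\,d^2x=e^{|y|^2/4}\int|u(x)|^2e^{ix\wedge y}d^2x . \tag{4.5}$$

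The product $\mathcal B(k,y)=A(k/2+y)A(k/2-y)$ obeys Sussman's identity [13],

$$\mathcal B(k,y)=\frac1{2\pi}\int\mathcal B(k,y')e^{iy\wedge y'}d^2y' . \tag{4.6}$$

It expresses the invariance of $u\otimes u$ under the exchange operator $(2\pi)^{-1}\int T_y\otimes T_{-y}\,d^2y$. Its case $k=0$, that $|A|^2$ is its own transform, underlies the torus bound in Ref. [11]. By continuity, (4.5) and (4.6) hold as distributions for tempered $u$.

For a real radial Schwartz function $w$, define the filtered density

$$\sigma_w(u)=\frac1{4\pi^2}\int wA\,d^2y=\sum_nw_n|c_n|^2 .$$

The $w_n$ are the coefficients of $w$ in the Laguerre functions $e^{-|y|^2/4}L_n(|y|^2/2)$. They decrease faster than any power and sum to $w(0)$. Hence $\sigma_w$ is a bounded quadratic form in every norm $\|\cdot\|_p$.

Since $\langle|c_n|^2\rangle=1$ for $n\le N$, we have $\langle\sigma_w\rangle=w(0)+O(1/N)$. The function $x\mapsto\sigma_w(T_xu)$ has Fourier transform $wA$. In particular, if $w$ vanishes on $\Lambda\setminus\{0\}$, then $\sigma_w=w(0)$ on $\mathcal M$.

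Suppose that $W=\sum_jb_jw_j^2$ is a finite sum, with each $b_j$ either radial Schwartz or constant. Write $b_j(y)=\int\check b_j(x)e^{ix\wedge y}d^2x$, and set

$$\mathcal Q(u)=|u(0)|^4-\sum_j\sigma_{w_j}(u)\int\check b_j(y)\,\sigma_{w_j}(T_yu)\,d^2y .$$

For Schwartz $u$, Plancherel's theorem and (4.6) give

$$\int\mathcal Q(T_xu)\,d^2x=\frac1{4\pi^2}\int(G-\hat G)|A|^2\,d^2y=0 .$$

Appendix A shows that any such form has $\langle\mathcal Q(u_g)\rangle=O(\beta/N)$. Replacing $T_y$ by $T_y^N$ with the help of (4.1), we obtain

$$\beta=\sum_j\langle\sigma_{w_j}B_j\sigma_{w_j}\rangle+O(\beta/N),\qquad B_j\sigma(x)=\int\check b_j(y)\,\sigma(\exp_xy)\,d^2y . \tag{4.7}$$

On spherical harmonics of degree $l$, the operator $B_j$ has eigenvalue $\int\check b_j(y)P_l(\cos(|y|/R))\,d^2y$. Hilb's formula [14] gives

$$|P_l(\cos\theta)-J_0((l+\tfrac12)\theta)|\le C\theta^2$$

uniformly in $l$. The eigenvalue is thus $b_j((l+\frac12)/R)+O(1/N)$, and it is exactly $b_j(0)$ for $l=0$.

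Any radial Schwartz function can be written as $bm^2$, with $b,m$ radial Schwartz and $m>0$. Indeed, take $m=\prod_j(1+|y|^2/M_j^2)^{-1}$. Choose $M_j\ge2^j$ so large that the $j$th factor changes $b$ by less than $2^{-j}$ in its first $j$ seminorms.

First write $W=c_1v^2+bm^2$, where $b\ge0$ by (4.4). With $q=\sigma_v-1$, Eq. (4.7) gives

$$\beta-\beta_\triangle\ge c_1\langle q^2\rangle-C\beta/N. \tag{4.8}$$

Next choose a smooth function $\zeta(s)$, bounded with all its derivatives, whose modulus is comparable to $\min\{1,\mathrm{dist}(s,s(\Lambda\setminus\{0\}))\}$. By (4.2), $W/\zeta^2$ is Schwartz. Factorizing it gives $W=bw^2$, with $w$ vanishing on $\Lambda\setminus\{0\}$. Then (4.7) gives

$$\beta-\beta_\triangle\le C\langle(\sigma_w-w(0))^2\rangle+C\beta/N\le C\langle d^2+d^4\rangle+C\beta/N. \tag{4.9}$$

### C. The energy controls the distortion

We now show that every normalized state satisfies

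$$D\le CN(\beta-\beta_\triangle)+C'\beta . \tag{4.10}$$

The first step is to compare $d$ with $d_0$. Tangent vectors to $\mathcal M$ grow at most quadratically in $|x|$. By analyticity, restriction to any disk embeds $\mathcal M$ in $L^2$ of that disk. Hence, for $\Theta_1,\Theta_2\in\mathcal M$,

$$|\Theta_1(x)-\Theta_2(x)|\le C(1+|x-y|)^2\,\|\Theta_1-\Theta_2\|_{L^2(B(y,1/2))} .$$

Choose best approximations to $u$ on the unit disks centered on a grid of spacing $1/4$. Let $\Theta_0$ be the one nearest the origin. Summing the differences along grid paths gives, for $r\ge1$,

$$\int_{|x|<r}|u-\Theta_0|^2\le Cr^7\sum_{|y|<r+1}d_0(T_yu)^2 .$$

We sum over dyadic $r$ with weight $r^{-40}$ and average over the position of the grid. The result is

$$d(u)^2\le C\int(1+|y|)^{-33}d_0(T_yu)^2\,d^2y .$$

By (4.1), whenever $\langle|\psi|^2\rangle$ is bounded,

$$\langle d^2\rangle\le C\langle d_0^2\rangle+CN^{-2}. \tag{4.11}$$

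The second step uses two facts about tempered functions, proved in Appendix B.

(a) If $\sigma_v(T_yu)=1$ for all $y$, then $u\in\mathcal M$. If $\sigma_v(T_yu)=0$ for all $y$, then $u=0$.

(b) Every solution of the linearization of the first equation at a point of $\mathcal M$ is tangent to $\mathcal M$.

They imply that for each $\varepsilon>0$ there is an $L$ such that

$$d_0(u)^2\le\varepsilon\,d(u)^2+L\int_{|y|<L}q(T_yu)^2\,d^2y \tag{4.12}$$

whenever $\|u\|_{20}<\infty$.

To see this, suppose that $u_n$ violates (4.12) with $L=n$, and put $\delta_n=d(u_n)$. Then $d_0(u_n)\ge\sqrt\varepsilon\,\delta_n$, while $q(T_yu_n)/\delta_n\to0$ locally in $L^2$. Bounded sets in $\|\cdot\|_{20}$ are precompact in $\|\cdot\|_{21}$. Along a subsequence, one of three cases occurs.

1. If $\delta_n\to\infty$, then $u_n/\delta_n\to0$ by the second part of (a).
2. If $\delta_n$ has a finite positive limit, then $u_n$ tends to a point of $\mathcal M$ by the first part of (a).
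3. If $\delta_n\to0$, let $\Theta_n\in\mathcal M$ be nearest to $u_n$. The limit of $(u_n-\Theta_n)/\delta_n$ solves the linearized equation. It is also normal to $\mathcal M$, by weak convergence in $\|\cdot\|_{20}$. It therefore vanishes by (b).

In every case $d_0(u_n)/\delta_n\to0$, a contradiction.

Now average (4.12) over $g$. By (4.1), $\langle q(T_yu_g)^2\rangle\le2\langle q^2\rangle+C_L\beta/N^2$ for $|y|<L$. For small $\varepsilon$, Eq. (4.11) then gives $\langle d^2\rangle\le C\langle q^2\rangle+C\beta/N^2$. Together with (4.8), this proves (4.10).

### D. A branched network of grain boundaries

For the upper bound we construct a bounded field $\Psi$ whose LLL projection has $D\le CR$.

*Deformed lattices.* Work in a local gauge with potential $\mathcal A$, where $d\mathcal A$ is the area form. A map $\xi$ into the plane and a phase $\vartheta$ define

$$\Psi=e^{i\vartheta}\Theta(\xi),\qquad a=d\vartheta+\tfrac12\xi\wedge d\xi-\mathcal A .$$

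The one-form $a$ is gauge invariant. We may replace $\xi$ by $\xi+\lambda$, with $\lambda\in\Lambda$, and add to $\vartheta$ the term $-\frac12\lambda\wedge\xi$ and a suitable multiple of $\pi$. This *relabeling* changes neither $\Psi$ nor $a$.

Suppose that $|a|+|d\xi-Q|\le\kappa\le C$ on the disk of radius $r$ about $x$, in normal coordinates $y$, for a fixed rotation $Q$. With $\xi_0=\xi(x)$,

$$\Psi=e^{i\vartheta+i\xi_0\wedge(\xi-\xi_0)/2}\,(T_{\xi_0}\Theta)(\xi-\xi_0).$$

In the radial gauge, the derivative of this phase along a ray is $a-\frac12(\xi-\xi_0)\wedge d\xi=O(\kappa(1+|y|))$. So $\Psi$ differs from a member of $\mathcal M$ by at most $C\kappa(1+|y|)^2$ on the disk. The kernel $K$ reproduces members of $\mathcal M$. If $\Psi$ is bounded everywhere, then (2.3) and (4.1) show that its LLL projection has

$$d_0(x)\le C(\kappa+e^{-cr^2}+N^{-1}). \tag{4.13}$$

*The grains.* As grains we take the cells with $h\asymp R^{-1/4}$. Choose frames at the centers of the six cells of level zero. Pass them down the hierarchy by parallel transport from the center of each cell to the centers of its four children. On each grain let $\xi$ be the Lambert chart in the resulting frame. Since it preserves area, $\vartheta$ can be chosen so that $a=0$.

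For an edge $e$ between two grains, let $k$ be the lowest level at which it lies on a cell boundary. If $k\ge1$, the two frames come from a common ancestor along paths of length $O(2^{-k}R)$. They therefore differ by a holonomy of order $4^{-k}$. In normal coordinates about the midpoint of $e$, the two charts satisfy

$$|d\xi_\pm-Q|\le\omega_e=C_04^{-k} \tag{4.14}$$

for some rotation $Q$. This is trivial for $k=0$. Note that $\omega_e\ge h^2$, and that the edges with a given $k$ have total length at most $C2^kR$.

If $\omega_e$ exceeds a small constant $\omega_0$, we simply let $\Psi$ jump across $e$. Otherwise we join the grains by a row of dislocations, as in the constructions of Read and Shockley [15] and Lauteri and Luckhaus [16]. Here the superconducting phase must be matched as well, and this fixes the positions of the cores.

*The cores.* Put $e$ on the $x_1$ axis, with the $+$ grain above it, and write $\omega=\omega_e$. Any pair $(\xi,\vartheta)$ can be written as

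$$\xi=\xi_-+\Delta,\qquad\vartheta=\vartheta_-+\tau-\tfrac12\xi_-\wedge\Delta,$$

and then

$$a=d\tau+\Delta\wedge d\xi_-+\tfrac12\Delta\wedge d\Delta . \tag{4.15}$$

Let $(\Delta,\tau)$ describe the $+$ grain. Since $a=0$,

$$|d\Delta|\le2\omega,\qquad\nabla\tau=-iQ^{-1}\Delta+O(\omega|\Delta|).$$

Relabeling shifts $\Delta$ by any lattice vector, and we may also shift $\tau$ by any multiple of $2\pi$.

We choose cores $P_j$ whose abscissae $t_j$ are spaced by $1/\omega$ and whose heights are at most $1/(10\omega)$ in modulus. Given $P_j$, let $\nu$ be the upward unit normal to the segment from $P_j$ to $(t_{j+1},0)$. Let $M$ be a large constant and take $\omega_0=1/M$. Relabel so that

$$|-iQ^{-1}\Delta(P_j)-M\nu|\le l_0,\qquad|\tau(P_j)|\le\pi .$$

On the rectangle $t_j\le x_1\le t_{j+1}$, $|x_2|\le1/\omega$, we then have $\nabla\tau=M\nu+O(1)$, uniformly in $M$. Thus $|\tau(t_{j+1},0)|\le C/\omega$, while $\partial_2\tau\ge M/2$. For large $M$, the function $\tau$ has a zero on $x_1=t_{j+1}$ at an allowed height. We take this zero as $P_{j+1}$, and now regard $M$ as fixed.

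*The interpolation.* Let $x_2=Y(x_1)$ be the segment $P_jP_{j+1}$, and set

$$\chi=\chi_0\Big(\frac{x_2-Y(x_1)}{\omega(x_1-t_j)(t_{j+1}-x_1)}\Big),$$

where $\chi_0$ is smooth, zero below $-1$ and one above $1$. Thus $\chi$ varies only in a lens with tips $P_j$ and $P_{j+1}$. Define $\Psi$ on the rectangle by the pair

$$\tilde\tau=\chi\tau,\qquad\tilde\Delta=\chi\Delta+i\tau\,Q\nabla\chi .$$

It is the $+$ grain above the lens and the $-$ grain below it.

At distance $r\ge1$ from the nearer tip we have $|\tau|\le Cr$, $|\nabla\chi|\le C/r$, $|\nabla^2\chi|\le C/r^2$ and $\omega\le C/r$. Hence $|\tilde\Delta|\le C$ and $|d\tilde\Delta|\le C/r$. In (4.15) the term $\tau\,d\chi$ cancels, because $(iQ\nabla\chi)\wedge Q\,dx=-d\chi$. What remains is

$$\tilde a=\tfrac12\tilde\Delta\wedge d\tilde\Delta-\tfrac12\chi\,\Delta\wedge d\Delta+O(\omega|\tau||\nabla\chi|).$$

We conclude that

$$|\tilde a|+|d\tilde\xi-Q|\le C/r. \tag{4.16}$$

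We begin and end the row at distances between $C_1/\omega$ and $(C_1+2)/\omega$ from the ends of $e$. There is room for this, since $1/\omega\le h^{-2}\ll\ell$. The first and last cores are joined to the ends of $e$ by straight cuts, across which $\Psi$ jumps. For a large constant $C_1$, all the lenses lie in a thin rhombus with diagonal $e$, so different edges do not interfere.

*The total distortion.* Let $Z$ be the union of the cores and the jump lines. It contains all vertices of the grains. For small $c$, the disk of radius $c\,\mathrm{dist}(x,Z)$ about $x$ either lies in one grain or meets just one lens. In the first case (4.13) applies with $\kappa=Ch^2$. In the second it applies with the bound (4.16). Points with $\mathrm{dist}(x,Z)\le C$ are covered by the trivial bound $d_0\le C$.

Each core therefore contributes $O(\ln(1/\omega_e))$ to $\int d_0^2\,dA$, and each jump line contributes $O(1)$ per unit length. There are $O(h^{-2})$ edges, so (4.11) gives

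$$D\le C\Big[R^2h^4+\sum_e\Big(\frac1{\omega_e}+\ell\,\omega_e\ln\big(2+\omega_e^{-1}\big)\Big)\Big]\le C\Big[R^2h^4+h^{-4}+R\sum_{k\ge0}\frac{k+1}{2^k}\Big]\le CR. \tag{4.17}$$

The convergence of the last sum is what removes the logarithm. The same dyadic summation is familiar from branched transport [17].

Finally, the projection $\psi$ of $\Psi$ is uniformly bounded, and hence so is $d$. Averaging $\sigma_v=1+O(d)$ gives $\langle|\psi|^2\rangle=1+O(R^{-1/2})$. Normalizing $\psi$ therefore preserves $D\le CR$. Equation (4.9) now gives $\beta_N-\beta_\triangle\le CN^{-1/2}$.

### E. The lower bound

We show that for every state, every $L\ge1$ and all $N\ge N_0(L)$,

$$R\le C\Big[\frac{D+1}L+L^3(n_\eta+1)\Big], \tag{4.18}$$

with $C$ independent of $L$.

Where $d<\eta$, project $u_g$ onto $\mathcal M$ in $L^2$ of the unit disk. This projection is smooth, and it commutes with rotations and phases. Writing the result as $e^{i\vartheta}(T_\xi\Theta)(Q\,\cdot)$ defines a lattice coordinate $\xi(x)$, up to translations by $\Lambda$ and rotations by $\pi/3$.

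Under $T_y$, a member of $\mathcal M$ has $\xi\to\xi+Qy$. The generators of $T_y^N$ and $T_y$ differ by $O(1/N)$, as shown in Appendix A. It follows that

$$\mathrm{dist}(d\xi,SO(2))\le C\,(d(x)+N^{-1}). \tag{4.19}$$

Mark all cells within distance $3L$ of a defective cell. Their number is $n'\le CL^2n_\eta$. Outside them, average a local branch of $\xi$ with a smooth radial weight of radius $L$, and call the result $\xi_L$. Let $\delta(x)^2$ be the mean of $d^2$ over $B(x,2L)$, plus $L^4/R^4$. Then $\int\delta^2dA\le D+1$.

The rigidity theorem of Friesecke, James and Müller [18] states that, on any planar disk,

$$\min_{Q\in SO(2)}\int|d\xi-Q|^2\le C\int\mathrm{dist}^2(d\xi,SO(2)).$$

We apply it on $B(x,2L)$ in normal coordinates, where the metric is Euclidean up to $O(L^2/R^2)$. This gives

$$\mathrm{dist}(d\xi_L,SO(2))\le C\delta,\qquad|\nabla d\xi_L|\le C\delta/L .$$

Since $\delta$ is small outside the marked cells, polar decomposition gives $d\xi_L^i=e^i+\epsilon^i$ there. The $e^i$ form an orthonormal coframe, defined up to rotations by $\pi/3$. Its connection form $\Gamma$ is single valued, and

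$$|\epsilon|\le C\delta,\qquad|\Gamma|\le C\delta/L .$$

The structure equations are $de^1=\Gamma\wedge e^2$ and $de^2=-\Gamma\wedge e^1$, where $\wedge$ is now the exterior product. As $d\xi_L^i$ is closed, the components of $\Gamma=\sum_i\Gamma_ie^i$ obey

$$\Gamma_i\,dA=-d\epsilon^i . \tag{4.20}$$

Extend the lattice orientation along the edges of the marked cells with bounded derivative, and then radially into each marked cell. This leaves at most one singular point $x_j$ in each, and $\int|\Gamma|\,dA\le C$ on each. As distributions,

$$\pm d\Gamma=\mu\equiv\frac{dA}{R^2}-\frac\pi3\sum_j\nu_j\delta_{x_j},\qquad\nu_j\in\mathbb Z .$$

We now use the integrality of the charges. Let $m(t)$ be the $\mu$-mass of the polar cap of radius $t$, so that

$$m(t)\in2\pi(1-\cos(t/R))+\tfrac\pi3\mathbb Z .$$

At polar distance $t$ set $\zeta=\int_t^{\pi R}\mathrm{sgn}\,m(t')\,dt'$. This function is 1-Lipschitz, and

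$$\int\zeta\,d\mu=\int_0^{\pi R}|m(t)|\,dt\ge c_2R$$

for an absolute constant $c_2>0$. Testing point charges against Lipschitz functions is a device from the theory of minimal connections [19].

Add to the $x_j$ a net of spacing $\varepsilon R$. Appendix C provides a smooth function $\tilde\zeta$, equal to $\zeta$ at all these points, with

$$|\nabla\tilde\zeta|\le C,\qquad\int|\nabla^2\tilde\zeta|^2dA\le C(n'+\varepsilon^{-2}). \tag{4.21}$$

Since $|\tilde\zeta-\zeta|\le C\varepsilon R$, a small absolute choice of $\varepsilon$ gives

$$\Big|\int d\tilde\zeta\wedge\Gamma\Big|=\Big|\int\tilde\zeta\,d\mu\Big|\ge c_2R/2 .$$

Let $\chi$ be a Lipschitz cutoff that vanishes on the marked cells and equals one beyond unit distance from them. Inserting it changes the left side by at most $Cn'$. Define $f_i$ by $d\tilde\zeta\wedge e^i=f_i\,dA$. The form $\sum_if_i\epsilon^i$ is single valued, so (4.20) allows an integration by parts:

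$$\Big|\int\chi\,d\tilde\zeta\wedge\Gamma\Big|=\Big|\int\sum_id(\chi f_i)\wedge\epsilon^i\Big|\le C\int_{\chi>0}\big(|\nabla^2\tilde\zeta|+|\Gamma|+|\nabla\chi|\big)\,\delta\,dA .$$

By the Cauchy-Schwarz inequality,

$$R\le C\big[(n'+1)^{1/2}(D+1)^{1/2}+(D+1)/L+n'\big],$$

and (4.18) follows.

For points $x,x'$ in the same cell, (4.1) and the boundedness of $T_y^N$ give $d(x)\le Cd(x')+C/N$. Hence

$$n_\eta\le CD/\eta^2 . \tag{4.22}$$

Taking $L=1$ in (4.18) now shows that $D\ge cR$ for every state. By (4.10), $\beta_N-\beta_\triangle\ge cN^{-1/2}$. This completes the proof of (1.2).

### F. Defects in the ground state

For a ground state, (1.2) and (4.10) give $D\le CR$. Choose a constant $L$ so large that the first term on the right of (4.18) is below $R/2$. With (4.22) we obtain

$$cN^{1/2}\le n_\eta\le CN^{1/2}. \tag{4.23}$$

Next suppose that a cap of radius $r$ meets no defective cell. On it $\xi$ has a single-valued branch. Maor and Shachar [20] proved that the least mean of $\mathrm{dist}^2(d\xi,SO(2))$, over maps of a small geodesic disk into the plane, is asymptotic to a positive constant times the squared curvature times $r^4$. By (4.19), and passing to a smaller cap if necessary,

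$$r^6/R^4\le C(D+1). \tag{4.24}$$

In a ground state, therefore, $r\le CR^{5/6}$.

## V. Discussion of the different geometries

The free energy is concave in $\alpha_T$, and $N^{-1}\partial F/\partial\alpha_T$ is the mean density. By (1.1) the mean density converges in both geometries to $f'(\alpha_T)$ wherever this derivative exists. By (3.2) the mean energies also have a common limit there. Any jump in these quantities thus has the same position and size on the sphere as on the torus. The disagreement between Ref. [1] and Refs. [2,3] over a first order transition cannot persist as $N\to\infty$.

At zero temperature a commensurate torus has no finite size correction. By (1.2) the sphere has a correction of the same order as a boundary term, although it has no boundary. No sequence of magic numbers avoids it.

Equations (4.10) and (4.24) also show that a defect-free cap of radius proportional to $R$ costs a finite energy per vortex. This rules out the picture in Ref. [3] of twenty perfect regions separated by rows of dislocations. For large $N$ the defects must spread into the faces of the icosahedron.

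## VI. Conclusions

We have proved that the LLL model has the same thermodynamic limit on the sphere and the torus at every temperature. The excess ground state energy on the sphere, and the number of defective cells, are both of exact order $N^{1/2}$. The upper bound in (1.2) uses only the signs and zeros (4.2) of the planar certificate. The lower bound and the statements about defects also use (4.3).

We have not determined whether $f$ has a singularity, whether the exponent in (1.1) is optimal, or whether $N^{1/2}(\beta_N-\beta_\triangle)$ converges.

## Appendix A: Comparison of rotations with magnetic translations

With $t=\sin^2(\theta/2)$, the measure $(N+1)|e_n|^2dt$ is the beta distribution with parameters $n+1$ and $N-n+1$. Its moments show that the mean of $(1+Nt)^{-p}$ is comparable to $(1+n)^{-p}$, uniformly for $n\le N$. So $\|\cdot\|_p$ is also equivalent to the $L^2$ norm on the sphere with weight $(1+R^2\theta^2)^{-p}$. It follows that $T_y$ and $T_y^N$ both have norm at most $C(1+|y|)^p$ in $\|\cdot\|_p$. Here $T_y^N$ acts as the identity on coefficients with $n>N$.

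We have $T_y=\exp[(ya-\bar ya^\dagger)/\sqrt2]$, with $(ac)_n=(n+1)^{1/2}c_{n+1}$. The spin matrices give the same formula for $T^N_y$, with entries $[(n+1)(1-n/N)_+]^{1/2}$. The entries differ by at most $(n+1)^{3/2}/N$. The generators thus differ by $O(|y|/N)$ as maps from $\|\cdot\|_p$ to $\|\cdot\|_{p+3}$. Duhamel's formula gives the first part of (4.1).

The Cauchy-Schwarz inequality with weight $(n+1+Nt)^2$ gives $(N+1)\langle|e_n|\rangle\le C(1+n)^{1/2}$. Since $c_n(g)=(N+1)\langle\overline{ge_n}\,\psi\rangle$, Hölder's inequality yields

$$\langle|c_n|^4\rangle\le C(1+n)^2\langle|\psi|^4\rangle .$$

Summing the square roots with weights $(1+n)^{-3}$ gives the second part of (4.1).

Finally, let $\mathcal Q$ be a form of degree two in each of $u$ and $\bar u$, bounded in every $\|\cdot\|_p$. Suppose that $\int\mathcal Q(T_yu)\,d^2y=0$ for all Schwartz $u$. Its matrix elements decrease rapidly, so

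$$\mathcal Q(u)=\int e^{ix_1\wedge(x_1+x_2-x_3-x_4)/2}\,\kappa(x_1,\dots,x_4)\,\bar u(x_1)\bar u(x_2)u(x_3)u(x_4)$$

with $\kappa$ Schwartz. We take the full kernel to be symmetric in each pair and projected onto the LLL in each variable. The phase has been chosen so that $T_y$ acts on $\kappa$ by an ordinary simultaneous shift of the four points.

By polarization, the integral of $\kappa$ over these shifts vanishes. A Schwartz function with zero integral in two of its variables is the divergence, in those variables, of a Schwartz vector field. Therefore

$$\mathcal Q(u)=\sum_{i=1}^2\partial_{y_i}\mathcal Q_i(T_yu)\big|_{y=0},$$

where the $\mathcal Q_i$ have Schwartz kernels. With $T_y^N$ in place of $T_y$, the right side has zero Haar mean. The replacement changes it by at most $C\|u\|_3^4/N$. Hence $\langle\mathcal Q(u_g)\rangle=O(\beta/N)$.

## Appendix B: Planar states with no excess energy

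For periodic states, a classification based on integer shells and the arithmetic of $\mathcal O$ was given by Cheng [11]. The argument below needs no periodicity, and it uses (4.6) for all $k$. Recall that $\mathcal O$ is a Euclidean ring in which $2$ and $i\sqrt3$ are prime.

*Proof of (a).* The hypothesis is $vA=4\pi^2\delta_0$ in the first case and $vA=0$ in the second. Choose a nonnegative Schwartz function, positive at the origin, whose Fourier transform is supported in $s<1$. By (4.5), its convolution with $|u|^2$ is constant. In the second case the constant is zero, so $u=0$. In the first case the mean value inequality shows that $u$ is bounded.

The zeros of $v$ are simple and lie at integer $s$, so $e^{2\pi is}A=A$. Applying this to both factors of $\mathcal B$ gives $e^{i\sqrt3\,k\cdot y}\mathcal B=\mathcal B$. By (4.6),

$$\mathcal B(k,y\pm i\sqrt3\,k)=\mathcal B(k,y).$$

Let $\Sigma$ be the support of $A$, on which $s$ takes integer values. We have shown that

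$$y_1,y_2\in\Sigma\quad\Longrightarrow\quad y_1\pm i\sqrt3\,(y_1+y_2)\in\Sigma .$$

Put $t=y_1\bar y_2/l_0^2$. The values of $s$ at these two points are

$$4s(y_1)+3s(y_2)+n_\pm,\qquad n_\pm=6\,\mathrm{Re}\,t\pm2\sqrt3\,\mathrm{Im}\,t .$$

So the $n_\pm$ are integers, and $6t=n_+e^{i\pi/3}+n_-e^{-i\pi/3}$ lies in $\mathcal O$. Its norm $36\,s(y_1)s(y_2)$ is divisible by $4$ and by $9$. Hence $6t$ is divisible by $2$ and by $3$, that is, $t\in\mathcal O$.

It follows that $s$ is integer valued on the whole $\mathcal O$-module generated by $\Sigma$. This module is therefore discrete, and $\Sigma\subset y_0\mathcal O$ for some $y_0$ with $s(y_0)$ a positive integer.

The bounded function $|u|^2$ has its spectrum in this lattice. It is thus periodic under the dual triangular lattice, whose cell has area $2\pi/s(y_0)$. Integrating

$$\nabla^2\ln|u|=2\pi\sum_{\rm zeros}\delta-1$$

over a cell shows that the cell contains $1/s(y_0)$ zeros. So $s(y_0)=1$, and $u$ has the same zeros as some $\Theta'\in\mathcal M$. The ratio $u/\Theta'$ is entire with periodic modulus, and is therefore constant. Its modulus is one because the mean density is one.

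*Proof of (b).* By symmetry we may linearize at $\Theta$. For a tempered perturbation $u_1$, define the distributions

$$H(y)=\int\bar\Theta\,T_yu_1\,d^2x,\qquad\tilde H(y)=\overline{H(-y)} .$$

The distribution $H$ determines $u_1$, because every rank one operator between basis functions is a Schwartz superposition of the $T_y$. The linearized equation is $v(H+\tilde H)=0$. Since $H(y+\lambda)=\pm e^{-i\lambda\wedge y/2}H(y)$, it becomes

$$v(y+\lambda)\big[H(y)+e^{i\lambda\wedge y}\tilde H(y)\big]=0\qquad(\lambda\in\Lambda). \tag{B1}$$

Fix $y\notin\Lambda$. The vectors $\lambda$ with $s(y+\lambda)\in\mathbb Z$ fill at most one coset of the kernel of the map $\lambda\mapsto2y\cdot\lambda/l_0^2\pmod 1$.

If this kernel has index at most two, then $y=l_0\mu/(2i\sqrt3)$ with $\mu\in\mathcal O$. In that case

$$s(y+\lambda)=|\mu+2i\sqrt3\,\lambda/l_0|^2/12 .$$

This is an integer only if $2i\sqrt3$ divides $\mu$, which would put $y$ in $\Lambda$.

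So in all cases $v(y+\lambda)\ne0$ for a set of $\lambda$ of density at least $2/3$. The nontrivial character $e^{i\lambda\wedge y}$ cannot be constant on such a set. Two of the equations (B1) are then independent near $y$, and $H$ vanishes there.

Thus $H$ is supported on $\Lambda$, and it is determined by its part at the origin. There the equation with $\lambda=0$ gives $\tilde H=-H$. Each shortest vector $\lambda$ then gives

$$(2\lambda\cdot y+|y|^2)(\lambda\wedge y)H=0 .$$

Adding the equations for $\lambda$ and $-\lambda$ yields $\mathrm{Im}(\bar\lambda^2y^2)H=0$. Two directions of $\lambda$ imply $y^2H=\bar y^2H=0$.

Hence $H$ is a combination of $\delta_0$, $\partial\delta_0$, $\bar\partial\delta_0$ and $\partial\bar\partial\delta_0$ near the origin. The condition $\tilde H=-H$ leaves four real parameters. The tangent space of $\mathcal M$ already supplies four independent solutions, so there are no others.

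## Appendix C: Smoothing the test function

Let $\zeta$ be 1-Lipschitz and let $X$ be a set of $n$ points on the sphere. We construct $\tilde\zeta$, equal to $\zeta$ on $X$, with $|\nabla\tilde\zeta|\le C$ and $\int|\nabla^2\tilde\zeta|^2dA\le Cn$. It is a Whitney extension [21] with a particular choice of reference points.

Order $X$ so that each $x_i$ is as far as possible from its predecessors. Call this distance $r_i$, with $r_1=\infty$. The $r_i$ are nonincreasing, and every point of $X$ lies within $r$ of the set $X_r=\{x_i:r_i\ge r\}$.

Cover the complement of $X$ by disks $B$ of bounded overlap, whose radii $r_B$ are one tenth of the distance from their centers to $X$. Take a subordinate partition of unity with $|\nabla^j\chi_B|\le Cr_B^{-j}$ for $j=1,2$. Let $p_B$ be a point of $X_{r_B}$ nearest to $B$, and set

$$\tilde\zeta=\sum_B\chi_B\,\zeta(p_B).$$

Since $p_B$ lies within $Cr_B$ of $B$, we have $|\nabla\tilde\zeta|\le C$ and $|\nabla^2\tilde\zeta|\le C/r_B$ on $B$. Also $\tilde\zeta$ extends continuously to $X$ with the values of $\zeta$. Each disk contributes at most $C$ to $\int|\nabla^2\tilde\zeta|^2dA$.

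A disk $B$ contributes nothing unless it meets a disk $B'$ with $p_{B'}\ne p_B$. In that case let $x_i$ be the later of these two points. Then

$$cr_B\le r_i\le\mathrm{dist}(p_B,p_{B'})\le Cr_B .$$

So $B$ has radius comparable to $r_i$ and lies within $Cr_i$ of $x_i$. For each $i$ there are boundedly many such disks. At most $Cn$ disks therefore contribute, and $\tilde\zeta$ is constant near each point of $X$. This proves (4.21).

## References

[1] J. Hu and A. H. MacDonald, Phys. Rev. Lett. **71**, 432 (1993); Y. Kato and N. Nagaosa, Phys. Rev. B **48**, 7383 (1993).

[2] J. A. O'Neill and M. A. Moore, Phys. Rev. Lett. **69**, 2582 (1992).

[3] M. J. W. Dodgson and M. A. Moore, Phys. Rev. B **55**, 3816 (1997), arXiv:cond-mat/9512123.

[4] J. Iaconis, R. G. Melko and A. A. Burkov, arXiv:1009.0263.

[5] N. R. Walet and M. A. Moore, arXiv:1306.1244.

[6] M. J. Bowick, D. R. Nelson and A. Travesset, Phys. Rev. B **62**, 8738 (2000); A. Azadi and G. M. Grason, arXiv:1312.4621.

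[7] A. R. Bausch *et al.*, Science **299**, 1716 (2003).

[8] K. Sony, Y. He and C.-C. Chien, arXiv:2604.05216.

[9] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (September 2026), github.com/openai/math.

[10] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.

[11] Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459.

[12] G. Di Fratta and V. V. Slastikov, arXiv:2612.25476.

[13] S. M. Sussman, IRE Trans. Inf. Theory **8**, 246 (1962).

[14] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Theorem 8.21.6.

[15] W. T. Read and W. Shockley, Phys. Rev. **78**, 275 (1950).

[16] G. Lauteri and S. Luckhaus, arXiv:1608.06155.

[17] Q. Xia, Commun. Contemp. Math. **5**, 251 (2003).

[18] G. Friesecke, R. D. James and S. Müller, Commun. Pure Appl. Math. **55**, 1461 (2002).

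[19] H. Brezis, J.-M. Coron and E. H. Lieb, Commun. Math. Phys. **107**, 649 (1986).

[20] C. Maor and A. Shachar, J. Elasticity **134**, 149 (2019).

[21] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. VI.
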